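# Where type I superconductivity ends in the SO(5) model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary between type I and type II behavior in the SO(5) model has been placed at the value $\kappa_c(\beta)$ of the Ginzburg-Landau parameter at which $H_c=H_{c2}$. We prove that this is not the boundary for any value $0<\beta<1$ of the doping parameter. The surface energy changes sign at a smaller value $\kappa_s$, and a mixed state first appears at a still smaller value $\kappa_v$. We give explicit bounds on both curves and determine their asymptotic behavior. Near critical doping, $\kappa_c^2-\kappa_s^2$ tends to an explicit constant, approximately $0.276$, and a Bogomol'nyi bound holds for all $\kappa^2\le\kappa_c^2-C$, with $C$ independent of the doping.

## 1 Introduction

Zhang's SO(5) model [1] joins the order parameters of superconductivity (SC) and antiferromagnetism (AF) in a single field, so that a vortex can have an AF core [2,3]. Its magnetic response depends on the Ginzburg-Landau (GL) parameter $\kappa$ and on a parameter $\beta$, which reaches 1 at the doping where SC gives way to AF. By equating the critical fields $H_c$ and $H_{c2}$, Juneau, MacKenzie and Vachon [4] obtained

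$$\kappa_c^2=\frac{1+\beta}{2(1-\beta)},\tag{1}$$

and identified this curve with the boundary between type I and type II behavior. Their numerical results for surfaces and large vortices [4,5] lie close to it, with differences of up to 7%.

Later work [6] retained (1) as the thermodynamic boundary, while noting that vortices can repel on its type I side. An extension of Bogomol'nyi's argument [7] to this model was left open in [5]. Such an argument is available for a field of fixed length, where one has a gauged O(3) sigma model [8,9]. In other models, perturbative and numerical studies have shown that the usual criteria for the type can separate. This happens when corrections to GL theory are included [10], and when a second condensate is present [11,12]. We follow [10] in evaluating perturbations on self-dual fields.

Here we treat the full SO(5) model. Let $\kappa_s$ be the value at which the surface energy changes sign. Let $\kappa_v$ be the value above which some vortex configuration, of any shape and winding number, is favored below $H_c$. Thus $\kappa_v$ is the thermodynamic end of type I behavior. We will prove that

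$$\kappa_v<\kappa_s<\kappa_c\qquad\text{for every }0<\beta<1.\tag{2}$$

As $\beta\to0$, where $\kappa_c^2=\frac12+\beta+O(\beta^2)$, the other two curves follow different powers:

$$\kappa_s^2=\frac12+\frac{2}{3J_0}\beta^{3/2}+o(\beta^{3/2}),\qquad 
\kappa_v^2=\frac12+\frac{\beta^2}{2(1-c)}+o(\beta^2).\tag{3}$$

The constants $J_0\approx0.388$ and $0<c\le\frac12$ are defined in Section 2. As $\beta\to1$,

$$\kappa_s^2=\kappa_c^2-\gamma+o(1),\qquad\gamma\approx0.276,\tag{4}$$

with $\gamma$ given exactly in (34). Finally, there is an absolute constant $C$ such that, for all $\beta$,

$$\kappa_v^2\ge\kappa_c^2-C.\tag{5}$$

Closed-form bounds at intermediate doping are given in (24), (33) and (35).

We first recall the conventional theory and prove a gradient bound for its self-dual solutions. We then show that (1) is the exact self-dual point of the SO(5) model restricted to a certain sphere in field space. Removing this restriction leads to our results, first for the surface energy and then for vortices.

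## 2 Review of conventional superconductivity

Lengths are measured in units of the penetration depth, and all fields are constant along the applied field. For an order parameter $\psi$, write $D=\nabla-iA$, $D_+=D_1+iD_2$, $B=\operatorname{curl}A$, and

$$f=|\psi|,\qquad y=f^2,\qquad t=1-y,\qquad v=A-\nabla\arg\psi .$$

In the thermodynamic critical field $H=\kappa/\sqrt2$, the Gibbs energy relative to the Meissner state is

$$G_0=\int\left(|D\psi|^2+B^2-2HB+H^2t^2\right).\tag{6}$$

If $\phi(y)/y$ is Lipschitz, then $\phi(y)v$ is regular at the zeros of $\psi$, and

$$\operatorname{curl}(\phi v)=\phi B+\phi'(y)\left(|D_+\psi|^2-|D\psi|^2\right).\tag{7}$$

The left side integrates to zero for the localized, periodic and planar configurations used below. Taking $\phi=y$ gives Bogomol'nyi's form [7],

$$G_0=\int\left[2H|D_+\psi|^2+(B-Ht)^2-(2H-1)|D\psi|^2\right].\tag{8}$$

At $H=\frac12$ this vanishes on the self-dual fields, those with $D_+\psi=0$ and $B=t/2$.

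### 2.1 Surface Energy

For a planar wall, $\psi=f(x)$ and the vector potential is $(0,A(x))$. The self-dual wall obeys $f'=-Af$ and $A'=t/2$, so

$$A^2=\tfrac12\left[-\ln(1-t)-t\right],\qquad \int|D\psi|^2dx=\int_0^1A\,dt\equiv J_0\approx0.388.\tag{9}$$

This number is known from the expansion of the surface energy about $\kappa=1/\sqrt2$ [13].

### 2.2 Vortex Energetics

The self-dual unit vortex [14] has profiles $f_1(r)$ and $a(r)$ with

$$f_1'=af_1/r,\qquad a'=-rt/2,\qquad a(0)=1,\quad a(\infty)=0.\tag{10}$$

At large $r$, $w_1=-\ln f_1$ is asymptotic to a multiple of $K_0(r)$. From (10),

$$c\equiv\int_0^1t\,da,\qquad \int t^2d^2x=4\pi c,\qquad\int|D\psi|^2d^2x=2\pi(1-c).\tag{11}$$

We have $c\le\frac12$ because $t\le a$. Indeed, $t-a$ vanishes at both ends, and $(t-a)'=\frac12rt(1-\zeta)$ with $\zeta=4ay/(r^2t)$. At a positive maximum of $t-a$ we would have $t'=a'<0$ and $\zeta'\ge0$. But there $\zeta'/\zeta=a'(1/a-1/t)-2(1-a)/r<0$.

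We will need to know that no self-dual field is steeper than the unit vortex. Put $X=\frac12|D\psi|^2$, which equals $|\nabla f|^2$ for self-dual fields. Let $X_1(y)$ be $f_1'^2$, expressed as a function of $y=f_1^2$. *Every self-dual field on the plane with $f\le1$, of finite or infinite flux, satisfies*

$$X\le X_1(y).\tag{12}$$

The proof is a maximum-principle argument of the kind used by Modica [15]. Away from the zeros, $w=-\ln f$ obeys $\Delta w=\frac12(1-e^{-2w})$. Points with $f=1$ have $X=0$. Let $L^2$ be the supremum of $X/X_1(y)$ over all such fields and all points with $f<1$, and suppose that $L>1$. Translate a maximizing sequence of points to the origin. Since $f$ and $B$ are bounded, a subsequence of the fields converges locally, up to gauge. There are three cases.

*The limit has $f(0)=0$.* The function $(w_1-w)_+$ is bounded, is subharmonic away from the origin, and tends to zero at infinity. It therefore vanishes. Thus $f\le f_1(|x|)$ and $X(0)\le X_1(0)$, contradicting $L>1$.

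*The limit has $f(0)=1$.* Then $f\equiv1$ by the strong maximum principle. By Harnack's inequality, a subsequence of $w/w(0)$ converges to a positive entire solution of $\Delta u=u$. Any such solution is a positive superposition of exponentials $\exp(k\cdot x)$ with $|k|=1$ [16], so $|\nabla u|\le u$. Since $|w_1'|/w_1\to1$ at infinity, we again get $L\le1$.

*The limit has $0<f(0)<1$.* Write $f=f_1(r(x))$ near the origin, where $|\nabla r|$ attains its maximum $L$. The equation for $w$ becomes

$$\Delta r=|\nabla r|^2/r+(|\nabla r|^2-1)\,\omega(r),\qquad\omega=-a'/a>0 .$$

At the maximum, the Hessian of $r$ annihilates $\nabla r$, so its squared norm is $(\Delta r)^2$. Hence

$$0\ge\tfrac12\Delta|\nabla r|^2=(L^2-1)\left[(L^2-1)\omega^2+L^2z\right],\qquad z=\omega'+2\omega/r .$$

It remains to see that $z>0$. By (10), $z=\omega^2+3\omega/r-y$. Wherever $z\le0$ we have $\omega'<0$, and therefore $z'<0$. So $z$ would stay negative, $r^2\omega$ would decrease, and $\omega$ would be integrable at infinity. This contradicts $a(\infty)=0$ and proves (12).

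## 3 SO(5) Superconductivity

We use the model of [4], with equal quartic couplings. Replacing the AF vector by its length $n$ cannot raise the energy, so we work with $U=(\psi,n)$. Set

$$\rho=f^2+n^2,\qquad\delta=1-\beta,\qquad\mu=\kappa^2\delta,\qquad H_*=\tfrac12(1+\beta).$$

In our units the critical fields found in [4] are $H_{c2}=\mu$ and $H_c=H$, where from now on

$$H^2=\tfrac12\kappa^2(1-\beta^2)=\mu H_* .$$

At $\kappa=\kappa_c$ we have $H=\mu=H_*<1$. With $|DU|^2=|D\psi|^2+|\nabla n|^2$, the Gibbs energy in the field $H$ is $G=\int g$, where

$$g=|DU|^2+B^2-2HB+\kappa^2V,\qquad V=\tfrac12(1-\rho)^2+\delta n^2.\tag{13}$$

Equivalently,

$$g=|DU|^2+(B-H)^2+\tfrac12\kappa^2(\rho-\beta)^2-\mu f^2.\tag{14}$$

It vanishes in the Meissner state and in the AF state $(f,n,B)=(0,\sqrt\beta,H)$. With $p=\kappa^2(1-\rho)$, the field equations are

$$-D^2\psi=p\psi,\qquad-\Delta n=(p-\mu)n,\qquad(\partial_2B,-\partial_1B)=\operatorname{Im}(\bar\psi D\psi).\tag{15}$$

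Projecting $U$ onto the unit ball does not raise $G$, so we may assume $\rho\le1$.

A configuration is *localized* if it is in the Meissner state outside a bounded set. We define $\kappa_v$ as the largest $\kappa$ for which $G\ge0$ on all localized configurations. For winding number $m$, this says that the free energy is at least $4\pi mH$. If it fails, a periodic array of copies of the configuration beats both uniform phases in an interval of fields around $H_c$. Likewise, $\kappa_s$ is the largest $\kappa$ for which $G\ge0$ on all planar walls.

Each criterion has a single threshold. Let $K=\int|DU|^2$. Replace $\kappa$, $U(x)$, $A(x)$ by $\ell\kappa$, $U(\sqrt\ell x)$, $\sqrt\ell A(\sqrt\ell x)$. Then $G$ becomes $K+\ell(G-K)$, multiplied by $\sqrt\ell$ in the case of a wall. Negative energy therefore persists as $\kappa$ increases, and a configuration with $G<0$ at $\kappa$ shows that

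$$\text{threshold}\le\kappa K/(K-G)<\kappa.\tag{16}$$

### 3.1 One Dimensional Free Energy

A *wall* is a locally $H^1$ triple $(f,n,A)$ with the following decay. On the left half-line, $1-f$, $n$ and $A$ are in $H^1$. On the right half-line, $f$ and $n-\sqrt\beta$ are in $H^1$, while $Af$ and $B-H$ are in $L^2$. The surface energy $\sigma$ is the infimum of $G$ over walls. In the notation of [4], $\sigma=\kappa^2I$.

The infimum is attained. We may take $f,n,A\ge0$. Put $A_0=2\max(1,\sqrt\mu)$, and place the origin at the last point where $A=A_0$. Using (13) on the left and (14) on the right,

$$\begin{aligned}G+2HA_0={}&\int_{-\infty}^0\left(|DU|^2+B^2+\kappa^2V\right)\\&+\int_0^\infty\left[f'^2+n'^2+(A^2-\mu)f^2+(B-H)^2+\tfrac12\kappa^2(\rho-\beta)^2\right].\end{aligned}\tag{17}$$

Every term is nonnegative, since $A^2-\mu\ge\frac34A^2$ on the right, and together they control the norms defining a wall. By weak lower semicontinuity, a minimizing sequence has a subsequence converging to a minimizer.

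By scaling, $\sigma/\sqrt\kappa$ is an infimum of affine functions of $\kappa$. Being finite, it is continuous. Thus $\sigma$ is positive below $\kappa_s$, zero at $\kappa_s$, and negative above it.

A minimizer obeys

$$f''=(A^2-p)f,\qquad n''=(\mu-p)n,\qquad A''=f^2A.\tag{18}$$

Hence $n>0$, $A>0$, and $B$ increases from $0$ to $H$. The first integral is $f'^2+n'^2+B^2=A^2f^2+\kappa^2V$. Integration by parts gives $\int B(H-B)=\int A^2f^2$. Therefore $\sigma=2\int(f'^2+n'^2-A^2f^2)$, and

$$K=2\int A^2f^2\qquad\text{at }\kappa=\kappa_s.\tag{19}$$

### 3.2 Self-duality at $H_c=H_{c2}$

Consider a unit vector $\Phi=(\sin\Theta\,e^{i\arg\psi},N)$ with $N=\cos\Theta\ge0$. Integrating $\operatorname{curl}[(1-N)v]$ gives the sigma-model identity [8]

$$\int|D\Phi|^2=\int\left[\mathcal B+2(1-N)B\right],\tag{20}$$

where $\mathcal B=(\partial_1\Theta+v_2\sin\Theta)^2+(\partial_2\Theta-v_1\sin\Theta)^2$.

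Now restrict $U$ to the surface

$$n=\sqrt\beta\,b,\qquad f^2=(1-b)(1+\beta b),\qquad0\le b\le1.\tag{21}$$

This is part of a sphere of radius $R_0=H_*/\sqrt\beta$, centered at $\psi=0$, $n=-\delta/(2\sqrt\beta)$. It passes through both uniform phases. On it $1-\rho=\delta b$, so that $\kappa^2V=H^2b^2$ exactly. Measuring $\Phi$ from the center, we also have $R_0^2(1-N)=H_*(1-b)$. Thus

$$G=\int\left[R_0^2\mathcal B+(B-Hb)^2+2(H_*-H)B(1-b)\right].\tag{22}$$

The restricted model is self-dual precisely when $H=H_*$, which is Eq. (1).

At $\kappa_c$ there is therefore a wall with $G=0$. It satisfies $A'=H_*b$ and $H_*b'=Af^2$, whence

$$A^2=2H_*^2\int_0^b\frac{b\,db}{f^2}=-H_*\left[\ln(1-b)+\beta^{-1}\ln(1+\beta b)\right].\tag{23}$$

It has $f'^2+n'^2=A^2f^2$, so $K=2H_*J_\beta$ with $J_\beta=\int_0^1A\,db$. At $\beta=0$ it reduces to (9).

This wall does not minimize the unrestricted energy. Replace $n(x)$ by $n(x-s)$, leaving $f$ and $A$ fixed. Then $K$ is unchanged. Since $V=\frac12t^2+f^2n^2+\frac12n^4-\beta n^2$, the energy becomes

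$$G(s)=\kappa_c^2\beta\left\{\tfrac12\beta s+\int f^2(x)\left[b^2(x-s)-b^2(x)\right]dx\right\}.$$

Using $\int_0^12bf^2db=\frac13+\frac16\beta$ and the Cauchy-Schwarz inequality, we find

$$G'(0)=-\tfrac13\kappa_c^2\beta\delta,\qquad G''(s)\le\kappa_c^2\beta\Lambda,\qquad\Lambda=\|t'\|_2\,\|(b^2)'\|_2 .$$

So $\min_sG\le-H_*\beta\delta/(18\Lambda)$, and (16) gives $\kappa_c/\kappa_s\ge1+\beta\delta/(36\Lambda J_\beta)$.

The constants are easily bounded. Since $f$ decreases with $b$, (23) gives $Af\le H_*b$. Hence $b'\le bf\le b\sqrt{1-b^2}$ and $t'=(\delta+2\beta b)b'\le2H_*t\sqrt{1-t}$. It follows that

$$\|(b^2)'\|_2^2\le\tfrac8{15},\qquad\|t'\|_2^2\le\tfrac8{15}H_* .$$

Also $A^2\le-H_*\ln(1-b^2)$, so $J_\beta^2\le\frac12\int_0^1A^2\,db/b\le H_*\pi^2/24$. Thus $36\Lambda J_\beta<\frac{25}2H_*$, and

$$\kappa_s\le\kappa_c\left[1+\frac{4\beta(1-\beta)}{25(1+\beta)}\right]^{-1}.\tag{24}$$

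This proves the second inequality in (2).

### 3.3 Bogomol'nyi Forms of the Full Energy

Two rearrangements of $G$ will supply the lower bounds. The first is purely algebraic:

$$G=G_0+\int\left(|\nabla n|^2+\kappa^2P\right),\qquad P=\tfrac12(\beta t-n^2)^2+\delta yn^2.\tag{25}$$

Here $G_0$ is (6) with the present value of $H$. By (8), $G\ge0$ whenever $H\le\frac12$, so both thresholds have $H\ge\frac12$.

The second rearrangement requires control of the length of $U$. A localized configuration can be placed on a large torus, where we may minimize $G$ at fixed flux. The result is a smooth periodic solution of (15). If it has $\psi\equiv0$, then $G\ge0$ by (14), so we disregard this case.

*There is an absolute constant $M_0$ such that, for $\mu\le1$, all minimizing walls and all these periodic minimizers satisfy*

$$0\le p\le M_0.\tag{26}$$

*Moreover, $|B|$ and $|DU|$ are bounded by absolute constants.*

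To prove this, regard the solution as defined on the whole plane, and let $M=\sup p$.

First, $|B|\le M+1$. For walls this is clear. In the periodic case, (15) gives $|\Delta B-f^2B|\le|D\psi|^2$, so that $z=\pm B-t/2$ obeys $\Delta z\ge f^2(\pm B-p)$. If $\max z>M$, the strong maximum principle forces $z$ to be constant and $f\equiv0$.

Next, $-\Delta+\mu-p$ has a positive supersolution. This is $n$ itself, or, if $n\equiv0$, the lowest periodic eigenfunction of the second variation in $n$. Consequently

$$\int p\,\xi^2\le\int\left(|\nabla\xi|^2+\mu\xi^2\right)\tag{27}$$

for every compactly supported $\xi$.

Suppose that $M\to\infty$ along a sequence of solutions. Center each at a maximum of $p$, and rescale lengths by $\sqrt M$. The rescaled $p$ and $B$ are bounded, $p(0)=1$, and $\mu\to0$. Elliptic estimates in a local Coulomb gauge bound $U$ in $C^{1,\alpha}$. So $\rho$ and $|DU|^2$ converge locally uniformly along a subsequence.

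In the plane, a cutoff equal to 1 on a given disc can have arbitrarily small Dirichlet integral. As in [17], (27) then forces $p\to0$ in $L^1_{\rm loc}$. Now use

$$\tfrac12\Delta\rho=|DU|^2-p\rho+\mu n^2 .$$

The limit of $\rho$ is bounded and subharmonic, hence constant, and so $|DU|\to0$. At the origin $\rho$ has a minimum, and the same equation gives $\rho(0)\to0$. Thus $\rho\to0$ locally uniformly. But then the rescaled $p=(1-\rho)/(1-\rho(0))$ tends to 1, a contradiction.

This proves (26). The same elliptic estimates, without rescaling, bound $|DU|$ and make these solutions locally compact in $C^1$, up to gauge.

For $\kappa^2\ge2M_0$ we now have $\rho\ge\frac12$. Write $U=\sqrt\rho\,\Phi$, $e=|D\Phi|^2$ and $q=e+\mu N^2$. Then

$$|DU|^2+\kappa^2V=|\nabla\sqrt\rho|^2+q+\frac{(p-q)^2-q^2}{2\kappa^2}.$$

Using (20) and $H^2=\mu-\mu^2/(2\kappa^2)$, we obtain

$$\begin{aligned}G={}&\int\left[|\nabla\sqrt\rho|^2+\frac{(p-q)^2}{2\kappa^2}+H\mathcal B+(B-HN)^2\right]\\&+\frac1{2\kappa^2}\int\left[2\kappa^2(1-H)e-Z\right],\end{aligned}\tag{28}$$

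where

$$Z=e^2+2\mu eN^2-\mu^2N^2(1-N^2)\le C_1e.\tag{29}$$

The identity (28) holds whenever $\rho>0$ and $n\ge0$. The inequality in (29) holds for the minimizers just discussed, with an absolute constant $C_1$. We also record that

$$\kappa_c^2-\kappa^2=\frac{H_*+H}{H^2}\left[\kappa^2(1-H)-\frac\mu2\right].\tag{30}$$

### 3.4 Surface Energy

**A lower bound at every doping.** We estimate the two parts of (25) for a minimizing wall. The minimum of $P$ over $y\ge0$ is

$$P_{\min}(n)=\begin{cases}\delta n^2(1-H_*n^2/\beta^2),&n\le\beta,\\ \frac12(\beta-n^2)^2,&n\ge\beta.\end{cases}$$

Therefore $\int(n'^2+\kappa^2P)\ge\kappa T$, where

$$T=2\int_0^{\sqrt\beta}\sqrt{P_{\min}}\,dn=\frac{2\sqrt2}3\beta^{3/2}-\frac{4\beta^2\left(\sqrt2-\sqrt{1-\beta}\right)}{3(1+\beta)}.\tag{31}$$

For $G_0$, choose $0<\theta\le\pi/2$ and suppose that $k=2H\cos\theta<1$. Define $\alpha(A)$ by

$$\sqrt{1-k^2}\,A=2H\sin\tfrac12(\theta-\alpha)$$

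until $\alpha$ reaches zero, and set $\alpha=0$ thereafter. The function $W=H\int_0^A\cos\alpha\,dA-\frac12kAf^2$ satisfies

$$\begin{aligned}A^2f^2+H^2t^2-W_f^2-W_A^2={}&H^2(\sin\alpha-y\sin\theta)^2\\&+y\left[(1-k^2)A^2-4H^2\sin^2\tfrac12(\theta-\alpha)\right]\ge0 .\end{aligned}$$

The integrand of $G_0$ is thus at least $2(W-HA)'$, which gives

$$G_0\ge-2H\int_0^\infty(1-\cos\alpha)\,dA=-\frac{8H^2\left(2\sin\frac\theta2-\sin\theta\right)}{3\sqrt{1-k^2}}.\tag{32}$$

At $\kappa_s$ we have $G_0+\kappa T\le0$. Rearranging,

$$\frac1{\kappa_s^2}\le2(1-\beta^2)\cos^2\theta+\left[\frac{4(1-\beta^2)\left(2\sin\frac\theta2-\sin\theta\right)}{3T}\right]^2.\tag{33}$$

This is automatic if $k\ge1$, so it holds for every $\theta$ in the stated range.

**Convergence of the wall.** Take minimizing walls at $\kappa_s$, with $A(0)=2$, and let $\beta\to0$ or $\beta\to1$. We show that they converge to (23), and that $|DU|^2$ converges in $L^1$.

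By (17), $K\le6$. By (18) and (26), subsequences converge locally in $C^1$.

If $\beta\to0$, then $\frac12\le H<H_*\to\frac12$. Since $G=0$, the squares in (8) and the integral in (25) tend to zero.

If $\beta\to1$, then $\kappa\to\infty$. Equations (28) and (29) give $1-H\le C_1/(2\kappa^2)$, and show that the first integral in (28) tends to zero.

In both cases the limit satisfies the self-dual equations with $A\ge0$ and $A(0)=2$. As $x\to-\infty$, its monotone fields must approach the equilibrium $A=b=0$. The limit is therefore (23).

No energy escapes to infinity, because (18) gives

$$\int_{-\infty}^xA^2f^2\le A(x)B(x),\qquad\int_x^\infty A^2f^2\le2|f(x)f'(x)|,$$

the second as soon as $A(x)^2\ge2M_0$. So $\int A^2f^2$ converges to its self-dual value, and by (19) so does $K$. Together with local convergence, this gives convergence of $|DU|^2$ in $L^1$.

**The limit $\beta\to0$.** By (8), (25) and (31), we have $(2H-1)K\ge\kappa T$ at $\kappa_s$. Since $K\to J_0$,

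$$2H-1\ge\frac{2\beta^{3/2}}{3J_0}\,(1+o(1)).$$

For the converse, rescale the wall (9) so that $f'=-Af$ and $B=Ht$. Take $n=0$ for $x<0$, and $n=\sqrt\beta\tanh(\kappa\sqrt{\beta/2}\,x)$ for $x>0$. Since $n\le\kappa\beta|x|$ and $f$ has a Gaussian tail, (25) gives

$$G=-(2H-1)\sqrt{2H}\,J_0+\tfrac{2\sqrt2}3\kappa\beta^{3/2}+O(\beta^2).$$

This yields the matching upper bound. With $\kappa^2=2H^2/(1-\beta^2)$, we obtain the first formula in (3).

**The limit $\beta\to1$.** Let $e_1$ and $Z_1$ be the values of $e$ and $Z$ on the wall (23) with $\beta=\mu=1$. Define $\gamma=\int(Z_1-e_1)/\int e_1$.

At $\kappa_s$, (28) gives $2\kappa^2(1-H)\int e\le\int Z$. The density $e$ is uniformly bounded and converges to $e_1$ in $L^1$. So the integrals of the first two terms of $Z$ converge, and Fatou's lemma applies to the third. Hence $\limsup2\kappa^2(1-H)\le1+\gamma$. By (30), $\limsup(\kappa_c^2-\kappa_s^2)\le\gamma$.

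Conversely, set $\kappa^2=\kappa_c^2-\gamma'$ with $\gamma'<\gamma$. Rescale the $\beta=1$ wall so that $\mathcal B=0$ and $B=HN$, and choose $\rho=1-q/\kappa^2$. This has the correct limits at both ends, and the first integral in (28) is $O(\kappa^{-4})$. Therefore $2\kappa^2G\to(\gamma'-\gamma)\int e_1<0$, which proves (4).

To evaluate $\gamma$, note that on the limiting wall $N=b$, $A^2=-\ln(1-b^2)$, $e_1=2A^2(1-b^2)$ and $b'=A(1-b^2)$. Integration by parts gives $\int N^2(1-N^2)dx=\int_0^1(3b^2-1)A\,db$. With $d_j=4^{-j}\binom{2j}{j}$, we find

$$\gamma=\frac{\int_0^1(1-b^2)A(4A^2-1)\,db}{2\int_0^1A\,db}
=\frac{\sum_{j\ge0}d_j\left[6(j+2)^{-5/2}-(j+2)^{-3/2}\right]}{2\sum_{j\ge0}d_j(j+1)^{-3/2}}\approx0.276.\tag{34}$$

Table 1 compares these formulas with the numerical values of [4]. Each of those values lies within our bounds, whereas $\kappa_c$ lies outside. The asymptotic formula (4) reproduces them to about half a percent in the last three rows.

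| $\beta$ | $\kappa_c$ | Numerical [4] | Bounds on $\kappa_s$ | $\sqrt{\kappa_c^2-\gamma}$ | Upper bound (35) on $\kappa_v$ |
|---|---|---|---|---|---|
| 0.3945 | 1.07 | 1 | 0.96–1.05 | 0.94 | 0.85 |
| 0.5288 | 1.27 | 1.2 | 1.14–1.25 | 1.16 | 1.02 |
| 0.6620 | 1.57 | 1.5 | 1.42–1.54 | 1.48 | 1.42 |
| 0.7887 | 2.06 | 2 | 1.88–2.03 | 1.99 | |
| 0.8976 | 3.04 | 3 | 2.81–3.03 | 3.00 | |
| 0.9410 | 4.06 | 4 | 3.76–4.04 | 4.02 | |

Table 1: The bounds on $\kappa_s$ are (24) and (33), with $\theta=0.8,\,0.9,\,1.0,\,1.1,\,1.15,\,1.15$ in successive rows. Bounds are rounded outward. The two remaining rows of [4] specify $1-\beta$ to only one digit and are omitted.

### 3.5 Vortex Energetics in the SO(5) Model

**The mixed state appears before the surface energy vanishes.** Take a minimizing wall at $\kappa_s$, where $G=0$ and $\mu<1$. As $x\to-\infty$, we have $A''/A\to1$ and $n''/n\to\mu$. Comparison with exponentials shows that $A/n\to0$. Also $B\le A$, because $(A^2-B^2)'=2ABt\ge0$.

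Cut the wall at a point $x_0$ far to the left. For $x>x_0$, replace $A$ by $A-A(x_0)(1-x+x_0)_+$, which vanishes at $x_0$. The terms linear in $A(x_0)$ cancel, and the energy of this half-line is

$$-\int_{-\infty}^{x_0}\left(|DU|^2+B^2+\kappa^2V\right)+O\!\left(A(x_0)^2\right)\le-\sqrt\mu\,n(x_0)^2+O\!\left(A(x_0)^2\right)<0 .$$

Reflect about $x_0$, keeping $f$ and $n$ even and $A$ odd. We obtain an SC slab in the AF phase, with negative energy per unit length.

Its tails can be cut off at arbitrarily small cost, and its two ends at a cost independent of its length. A long piece is therefore a bounded droplet of negative energy in the AF phase.

Now place of order $R^2$ disjoint droplets in an AF disc of radius $R$. Choose a single vector potential for the resulting $B$, and gauge-transform each droplet accordingly. Adjust $R$ so that the total flux is a multiple of $2\pi$. Joining the disc to the Meissner state then costs only $O(R)$. For large $R$ we have a localized configuration with $G<0$ at $\kappa_s$. By (16), $\kappa_v<\kappa_s$, which completes the proof of (2).

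**Large $\kappa$.** Take $\kappa^2=\kappa_c^2-4C_1$, and suppose that this is at least $2M_0$. If $H\le\frac12$, we already know that $G\ge0$. Otherwise (30) gives $4C_1\le8\kappa^2(1-H)$. Then (28) and (29) show that every periodic minimizer has $G\ge0$, and hence so does every localized configuration. This proves (5) with $C=4C_1+2M_0$, the bound being trivial in the remaining case.

**An explicit upper bound.** Use the vortex (10) with $n=0$ as a trial state, and optimize its size. Its exponential tail can be cut off at arbitrarily small cost. By (11),

$$G=2\pi\left[1-c+\sqrt2\,\kappa\left(c-\sqrt{1-\beta^2}\right)\right].$$

For $\beta<\sqrt3/2$, using $c\le\frac12$, we get

$$\sqrt2\,\kappa_v\le\frac{1-c}{\sqrt{1-\beta^2}-c}\le\frac1{2\sqrt{1-\beta^2}-1}.\tag{35}$$

The last column of Table 1 evaluates the second of these bounds.

**The limit $\beta\to0$.** The first bound in (35) gives one half of the second formula in (3). For the other half, fix $0<\lambda<c/[2(1-c)]\le\frac12$, and set $2H-1=\lambda\beta^2$. We must show that every periodic minimizer has $G\ge0$ when $\beta$ is small.

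Minimizing $P$ over $n$ gives $P\ge\frac12\beta^2Q$, where $Q=t^2-(1-y/\beta)_+^2\ge0$. Put $S=|D_+\psi|^2+(B-Ht)^2$. Equations (8) and (25) imply

$$G\ge\int\left[S+\beta^2\left(\tfrac14Q-2\lambda X\right)\right].$$

Subtract $2\beta^2$ times the integral of (7), for a function $\phi$ independent of $\beta$ and with $|\phi|\le{\rm const}\cdot yt$. Write $2B=2(B-Ht)+(1+\lambda\beta^2)t$, and absorb the cross term in $S$. For small $\beta$ this gives

$$G\ge\int\left[\tfrac12S+\beta^2\left(\mathcal D-C_2\beta^2yt^2\right)\right],\qquad\mathcal D=\tfrac14Q-t\phi-(2\lambda-4\phi')X,\tag{36}$$

with $C_2$ independent of $\beta$.

We construct $\phi$ from the unit vortex. By (11), $\int_0^\infty(\lambda X_1-t^2/8)\,r\,dr<0$. This remains true if $t^2$ is multiplied by $\chi=\tau\,\mathbf 1_{y>y_0}$, with $\tau<1$ close to 1 and $y_0$ small. We take $y_0\le\frac16$, and such that $a\ge\frac12$ for $y\le y_0$. Define functions of $y=f_1(r)^2$ by

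$$\phi_0=\frac1{a(r)}\int_0^r\left(\lambda X_1-\tfrac18\chi t^2\right)r\,dr,\qquad\phi=\max(\phi_0,-t).$$

Since $\phi_0\to-\infty$ as $y\to1$, we have $\phi=-t$ near $y=1$. Thus $\phi(y)/y$ is Lipschitz and $|\phi|\le{\rm const}\cdot yt$. At a corner of $\phi$ either derivative may be used, since the coefficient of $\phi'$ in (7) vanishes almost everywhere on a level set of $y$.

Differentiating with (10) gives $(2\lambda-4\phi_0')X_1=E$, where $E=\frac14\chi t^2-t\phi_0$. Wherever $\phi=\phi_0$, therefore,

$$\mathcal D=\tfrac14(Q-\chi t^2)+E\,(1-X/X_1).$$

Take $\beta<y_0$. There are three ranges of $y$.

1. If $y\le y_0$, then $0\le\phi_0\le\lambda y/(2a)\le y/2$, so $-y/2\le E\le0$. Also $Q\ge\min(1,y/\beta)-2y\ge4y$. Hence $\mathcal D\ge y/2$.

2. If $\phi=-t$, then $\mathcal D=\frac14Q+t^2+(4-2\lambda)X\ge t^2$.

3. Otherwise $Q=t^2$, and both $t$ and $X_1$ are bounded away from zero. Moreover $a\phi_0\le\frac18\tau\int_r^\infty t^2r\,dr\le\frac14\tau ta$, so $E\ge0$. Hence $\mathcal D\ge\frac18(1-\tau)t^2$ whenever $X\le X_1+\eta$, for some fixed $\eta>0$.

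For small $\beta$, the expression $\mathcal D-C_2\beta^2yt^2$ is thus nonnegative outside the set $\Omega=\{X>X_1(y)+\eta\}$. On $\Omega$ it is bounded below, since $X$ is bounded.

There are constants $R,s_0>0$ such that, for small $\beta$, the integral of $S$ over the disc of radius $R$ about any point of $\Omega$ is at least $s_0$. Otherwise the compactness of Section 3.3 would produce an entire self-dual field violating (12). By Fubini's theorem, the area of $\Omega$ on the torus is at most $(\pi R^2/s_0)\int S$. Equation (36) now gives

$$G\ge\left(\tfrac12-O(\beta^2)\right)\int S\ge0 .$$

Since $\kappa^2=\frac12+(\lambda+\frac12)\beta^2+O(\beta^4)$, letting $\lambda\to c/[2(1-c)]$ completes the proof of (3).

## 4 Summary and Conclusions

The three conventional tests for the type of a superconductor give three different curves in the SO(5) model. The condition $H_c=H_{c2}$ marks the self-dual point of the model restricted to the sphere (21). In the full model the AF profile can move relative to the SC profile, and this makes the surface energy negative at that point. At $\kappa_s$ the AF tail is longer than the penetration depth. Two walls then bind, so a mixed state already exists while the surface energy is still positive.

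Equation (1) remains correct to leading order near critical doping. The bound (5) proves this against all two-dimensional configurations, and supplies an asymptotically sharp form of the Bogomol'nyi argument sought in [5]. Away from that limit the correction is substantial. At $\beta=0.3945$ and $\beta=0.5288$, the value $\kappa_c$ exceeds the thermodynamic boundary $\kappa_v$ by more than 25%. Throughout the interval $\kappa_v<\kappa<\kappa_c$, previously classed as type I, flux enters below $H_c$ and a mixed state survives above both $H_c$ and $H_{c2}$.

We have not obtained closed expressions for $\kappa_s$ or $\kappa_v$ at intermediate doping, and the constant in (5) is not explicit. The arrangement of vortices in the mixed state also remains to be determined.
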